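# Exact mean-field dynamics and an asymptotically perfect revival of the PXP model on high-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a mean-field description of scarred dynamics in the undeformed PXP model becomes exact on the $D$-dimensional hypercubic lattice as $D\to\infty$. The result concerns the full Schrödinger evolution of the infinite lattice. Starting from one Néel state, the system reaches the other with an error per spin of at most $D^{-1+o(1)}$, at the time $\pi-c/\sqrt{2D}+O(D^{-3/4+o(1)})$. The constant $c\approx1.20$ comes from an integrable pair of equations that describes how the excitation passes between the sublattices. This establishes the first three quarters of the infinite-dimensional orbit that Li, Giudici and Pichler conjectured from variational calculations in $D\le3$, and gives the leading correction to its timing.

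## I. Introduction

In arrays of Rydberg atoms, strong interactions prevent neighbouring atoms from being excited together. Resonant driving then realizes the PXP model. Experiments in one and two dimensions have shown that a Néel state of such an array oscillates between the two sublattices instead of relaxing quickly [1,2]. This behaviour is attributed to quantum many-body scars [3].

The time-dependent variational principle (TDVP) represents the oscillation as a periodic orbit, on chains [4] and on trees [5]. Li, Giudici and Pichler [6] extended this picture to square and cubic lattices. Their variational period approaches the exact one as $D$ goes from 1 to 3, and they proposed their ansatz as a mean-field theory for constrained spins. They conjectured that for $D\to\infty$ the sublattices rotate one at a time, with period $2\pi$. However, the leakage out of the variational manifold grows with the volume, so the TDVP alone does not control the true dynamics of an infinite lattice.

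Other analytical approaches change the problem. Revivals can be enhanced by deforming the Hamiltonian [7]. They become perfect for long chains within the forward-scattering approximation, which discards leakage [8]. The model on a complete bipartite graph can be solved as a scattering problem [9,10], but there part of the wave is reflected however large the graph is. High connectivity alone therefore does not guarantee a perfect revival.

Here we prove that on the hypercubic lattice the transfer between the two Néel states does become locally perfect, and we determine when it happens. To our knowledge this is the first proof of such a revival for the undeformed model on an infinite lattice. The theorem covers times up to $3\pi/2$. It does not reach the return to the initial state near $2\pi$.

The proof builds on several known ideas. Counting defects with a Grönwall inequality follows Pickl [11], and has been done for the high-dimensional Bose–Hubbard model [12]. We count defects with the parent-Hamiltonian terms of projected product states [13], and close the estimate by the Stein–Chen method [14], used for concentration in the manner of Ref. [15]. We also prove a Lieb–Robinson bound with velocity $O(\sqrt D)$, a scaling known for the transverse-field Ising model [16], and combine it with the expansion of random Cayley graphs [17].

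Section II defines the model and Sec. III introduces the mean-field equations. Section IV states the theorem and derives the revival time. The proofs are in the appendices.

## II. Model

### A. Constrained Hilbert space

Consider spins on $\mathbb Z^D$, with sublattices $A$ and $B$. Let $z=2D$ and $\epsilon=z^{-1/2}$, and let $\partial i$ be the set of neighbours of $i$. Two distinct sites have at most two common neighbours.

We use the basis $|0\rangle=|{\downarrow}\rangle$, $|1\rangle=-i|{\uparrow}\rangle$ and define

$$
n_i=|1\rangle\langle1|_i,\quad Q_i=\prod_{j\in\partial i}(1-n_j),\quad F_i=(1-n_i)Q_i,\quad a_i=|0\rangle\langle1|_i\,Q_i. \tag{1}
$$

A site with $F_i=1$ is called *free*. The constrained space, with projector $\mathcal P$, is spanned by the configurations without adjacent excitations.

We write $|\varphi\rangle=\cos\varphi|0\rangle+\sin\varphi|1\rangle$ and $q_i(\varphi)=1-|\varphi\rangle\langle\varphi|_i$. The angle $\theta$ of Ref. [6] equals $2\varphi$.

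### B. Hamiltonian

The PXP Hamiltonian $H=\sum_i\sigma_i^xQ_i$ preserves the constrained space. The Schrödinger equation reads

$$
\dot\psi=\mathcal G\psi,\qquad \mathcal G=-iH=\sum_i(a_i^\dagger-a_i). \tag{2}
$$

The initial state $|\mathbb Z_2\rangle$ has $A$ fully excited and $B$ empty. The opposite Néel state is $|\mathbb Z_2'\rangle$.

For adjacent sites $a_ia_j=a_ia_j^\dagger=0$. For distinct non-adjacent sites, $a_i$ commutes with $a_j$ and $a_j^\dagger$. Also $a_ia_i^\dagger=F_i$ and $F_ia_i=a_i$. With $T_i=\sum_{j\in\partial i}a_j^\dagger F_i$, these rules give

$$
\begin{aligned}
[n_i,\mathcal G]&=a_i+a_i^\dagger,\\
[a_i,\mathcal G]&=F_i-a_i^\dagger a_i-T_ia_i,\\
[F_i,\mathcal G]&=-a_i-a_i^\dagger-T_i-T_i^\dagger .
\end{aligned}\tag{3}
$$

Since $T_i^\dagger T_i=F_i\sum_{j\in\partial i}F_j$, we have $\|T_i\|\le\sqrt z$.

## III. Mean-field ansatz

This section motivates and defines the limiting trajectory. Its validity is the content of the theorem in Sec. IV.

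### A. Equations of motion

At first the $A$ spins rotate freely and block $B$. Both sublattices can move only when the density on $A$ has fallen to order $1/z$. This happens in a window of width $\epsilon$ around $t=\pi/2$, which we call the *crossing*. There we use the time $\tau=\sqrt z\,(t-\pi/2)$, denote $d/d\tau$ by a prime, and consider the projected product states

$$
\mathcal P\bigotimes_{i\in A}\big(|0\rangle+\epsilon\alpha|1\rangle\big)\bigotimes_{j\in B}\big(|0\rangle+\epsilon\beta|1\rangle\big).
$$

They are annihilated by

$$
L_i=a_i-\epsilon\alpha F_i\quad(i\in A),\qquad L_j=a_j-\epsilon\beta F_j\quad(j\in B). \tag{4}
$$

Write the densities on $A$ and $B$ as $x^2/z$ and $y^2/z$. If the number of excited neighbours is Poisson distributed, an $A$ site is free with probability $e^{-y^2}$, so that $x^2=\alpha^2e^{-y^2}$. The first line of Eq. (3) then suggests

$$
x'=e^{-y^2/2},\qquad y'=e^{-x^2/2},\qquad \alpha=xe^{y^2/2},\qquad \beta=ye^{x^2/2}. \tag{5}
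$$

These equations imply

$$
\alpha'=1+\alpha\beta e^{-x^2},\qquad \beta'=1+\alpha\beta e^{-y^2}. \tag{6}
$$

### B. The crossing trajectory

Equation (5) conserves $\operatorname{erf}(y/\sqrt2)-\operatorname{erf}(x/\sqrt2)$. The solution that matches the free rotation of $A$ has $x-\tau\to0$ and $y\to0$ as $\tau\to-\infty$. It runs along the curve

$$
\operatorname{erf}(|x|/\sqrt2)+\operatorname{erf}(y/\sqrt2)=1,\qquad x<0<y. \tag{7}
$$

From now on $x,y,\alpha,\beta$ refer to this solution. As $\tau\to+\infty$ we have $x\to0$, so no excitation is left on $A$. Moreover $y-\tau\to c$, where

$$
c=\int_{-\infty}^{\infty}\big(e^{-x^2/2}+e^{-y^2/2}-1\big)\,d\tau\approx1.20. \tag{8}
$$

Thus $B$ leaves the crossing ahead of a rotation started at $t=\pi/2$, by the angle $\epsilon c$. Appendix A proves these properties.

## IV. Exact dynamics

### A. Convergence to the mean-field orbit

We write $\tilde O(f)$ for a quantity bounded in absolute value by $f\exp(C\sqrt{\ln z})=fz^{o(1)}$. Constants $C$ do not depend on $z$ or on time. Set

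$$
\tau_1=7\sqrt{\ln z},\qquad t_\pm=\frac\pi2\pm\epsilon\tau_1,\qquad \varphi_A=t-\frac\pi2,\qquad \varphi_B=t-\frac\pi2+\epsilon c .
$$

**Theorem.** Fix $\delta\in(0,1)$ and let $D$ be sufficiently large. Evolve $|\mathbb Z_2\rangle$ with the PXP Hamiltonian on $\mathbb Z^D$. Then the following hold for all $i\in A$ and $j\in B$.

(a) For $0\le t\le t_-$,

$$
\langle q_i(\varphi_A)\rangle+\langle n_j\rangle=O(z^{-3}).
$$

(b) For $t_-\le t\le t_+$,

$$
z\langle n_i\rangle=x(\tau)^2+\tilde O(z^{-1/2}),\qquad z\langle n_j\rangle=y(\tau)^2+\tilde O(z^{-1/2}).
$$

(c) For $t_+\le t\le3\pi/2-\delta$, with $\rho_j$ the reduced state of spin $j$,

$$
\langle n_i\rangle+\langle q_j(\varphi_B)\rangle=\tilde O(z^{-1}),\qquad \big\|\rho_j-|\varphi_B\rangle\langle\varphi_B|\big\|_1=\tilde O(z^{-3/4}).
$$

In the coordinates of Ref. [6], the exact local state follows the $\theta_A$ axis to the origin and then turns onto the $\theta_B$ axis. Part (b) resolves the corner.

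### B. Revival time

**Corollary.** Let $t_*$ be any maximizer of $\langle n_j\rangle$, $j\in B$, on $[0,3\pi/2-\delta]$. Then

$$
t_*=\pi-\frac{c}{\sqrt{2D}}+\tilde O(D^{-3/4}). \tag{9}
$$

At time $t_*$, each spin agrees with $|\mathbb Z_2'\rangle$ with probability $1-\tilde O(1/D)$.

*Proof.* By the theorem, $\langle n_j\rangle$ is $o(1)$ before $t_+$ and $\sin^2\varphi_B+o(1)$ afterwards. So $t_*$ is an interior point with $\varphi_B=\pi/2+o(1)$. On constrained states, $a_j+a_j^\dagger$ has the same expectation as the single-spin operator $|0\rangle\langle1|+|1\rangle\langle0|$. At $t_*$, Eq. (3) and part (c) therefore give

$$
0=\frac{d}{dt}\langle n_j\rangle=\sin2\varphi_B+\tilde O(z^{-3/4}),
$$

which proves Eq. (9). The last claim follows from (c), because the maximum of $\langle n_j\rangle$ is at least its value at $\varphi_B=\pi/2$. ∎

The time $t_*$ corresponds to half a period. The table compares the first two terms of $2t_*$ with the fidelity revival periods that Ref. [6] obtained by exact diagonalization.

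| $D$ | 1 | 2 | 3 |
|---|---|---|---|
| $2\pi-2c/\sqrt{2D}$ | 4.59 | 5.08 | 5.30 |
| Exact diagonalization [6] | 4.786 | 5.154 | 5.340 |

There is no fitted parameter, and the difference is below one percent at $D=3$. This agreement is only an observation, since the constants in our proof are far too large for such small dimensions.

### C. Outline of the proof

The main danger is that rare defects grow into domains of the wrong Néel order. We first show that information travels only $O(\sqrt z)$ steps in a bounded time. This lets us replace the lattice by a finite periodic cluster on which all small sets have large boundaries (Appendix B). On that cluster we control the crossing by a Grönwall estimate for the operators (4) (Appendix C). We control the long stages of free rotation by an expansion in the set of disturbed spins (Appendix D). Appendix E joins the three stages.

## V. Conclusion

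We have shown that in high dimension the exact PXP dynamics carries one Néel state to the other with vanishing local error. Equation (5) is the exact theory of the transfer at $D=\infty$, and it fixes the leading correction to the revival time. For this part of the dynamics, the mean-field interpretation proposed in Ref. [6] is thus justified with error bounds.

Several questions remain open. The second crossing, near $t=3\pi/2$, requires the density of out-of-phase spins to be well below $1/z$, and part (c) just misses this. A proof of the full period would need to show that the excitations left on $A$ decay slowly. We have also not addressed the conjectured monotonicity of the period in $D$, or the ground-state phase diagram.

## Appendix A: Properties of the trajectory

Define $\kappa_A=e^{y^2}(1-e^{-x^2})$ and $\kappa_B=e^{x^2}(1-e^{-y^2})$.

**Lemma 1.** The trajectory of Sec. III B exists and satisfies

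$$
\kappa_A\kappa_B\le\tfrac{49}{81},\qquad \kappa_A,\ \kappa_B,\ |\alpha\beta|,\ |\alpha'|,\ |\beta'|\le C,\qquad |\alpha|+|\beta|\le C(1+|\tau|).
$$

As $\tau\to-\infty$, $\alpha-\tau=O(e^{-\tau^2/4})$. As $\tau\to+\infty$, both $x$ and $\beta-\tau-c$ are $O(e^{-\tau^2/4})$.

*Proof.* The curve (7) is invariant, and both velocities are positive and bounded. A solution therefore traverses it from $(-\infty,0)$ to $(0,\infty)$. At some time $\tau_m$ it passes through $(-\xi,\xi)$, where $\operatorname{erf}(\xi/\sqrt2)=1/2$. Uniqueness for Eq. (5) gives the symmetry $y(\tau)=-x(2\tau_m-\tau)$.

Let $p_1=\operatorname{erf}(|x|/\sqrt2)$ and $p_2=1-p_1$. Comparing the Gaussian measure of a square with that of its inscribed disc gives $e^{-x^2/2}\ge1-p_1^2$ and $e^{-y^2/2}\ge1-p_2^2$. Hence

$$
\kappa_A\kappa_B=(e^{x^2}-1)(e^{y^2}-1)\le\frac{(2-p_1^2)(2-p_2^2)}{(1+p_1)^2(1+p_2)^2}=1-\frac{2}{(2+p_1p_2)^2}\le\frac{49}{81}.
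$$

For the other bounds it suffices to take $\tau\le\tau_m$, where $y\le\xi\le|x|$. There $\kappa_A$ lies between two positive constants, so $\kappa_B\le C$. Equation (7) gives

$$
ye^{-\xi^2/2}\le\int_0^ye^{-u^2/2}du=\int_{|x|}^\infty e^{-u^2/2}du\le\frac{e^{-x^2/2}}{|x|}.
$$

Thus $\beta\le C/|x|$, while $|\alpha|\le C|x|$. Equation (6) then bounds the derivatives.

Since $x'\ge e^{-\xi^2/2}$ and $0\le1-x'\le y^2/2$, the difference $x-\tau$ converges as $\tau\to-\infty$. We fix the origin of $\tau$ so that the limit is zero. The Gaussian decay of $y$ gives the asymptotics at $-\infty$, and the symmetry gives those at $+\infty$ with $c=-2\tau_m$. ∎

Integrating $(x+y-\tau)'$ gives Eq. (8). Integrating $d\tau/dx=e^{y^2/2}$ along the curve (7) gives

$$
c=2\xi-2\int_{-\infty}^{-\xi}\big(e^{y^2/2}-1\big)\,dx .
$$

Here $\xi\approx0.6745$, and Simpson's rule, applied by hand, gives about $0.075$ for the integral. The proofs do not use the numerical value of $c$.

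## Appendix B: Reduction to a finite cluster

### 1. Light cone

**Lemma 2.** Let $o$ be a site of a finite graph with degrees at most $z$. Let $\mathcal G_R$ contain the terms of $\mathcal G$ whose site is within distance $R$ of $o$. For $O=a_o$ or $O=n_o$,

$$
\big\|e^{-t\mathcal G}Oe^{t\mathcal G}-e^{-t\mathcal G_R}Oe^{t\mathcal G_R}\big\|\le4\sqrt z\,\frac{(14\sqrt z\,t)^R}{R!}.
$$

*Proof.* Work on the full tensor product. Put $U=e^{t\mathcal G}e^{-t\mathcal G_R}$ and $|O|_t=\|[U,O]\|$. This seminorm equals the left side above, vanishes at $t=0$, is invariant under adjoints, and obeys the Leibniz inequality.

If $[O,\mathcal G]=[O,\mathcal G_R]$, then

$$
\frac d{dt}[U,O]=\mathcal G[U,O]-[U,O]\mathcal G_R+[U,[O,\mathcal G]].
$$

The first two terms preserve the norm, so $|O|_t\le\int_0^t|[O,\mathcal G]|_{t'}\,dt'$. This applies to $a_i$ and $n_i$ whenever $i$ is within distance $R-1$ of $o$.

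Let $u_i=|a_i|_t+\sqrt z\,|n_i|_t$. Both $|F_i|_t$ and $|a_i^\dagger a_i|_t$ are at most $2|a_i|_t$. Since $Q_i=F_i+a_i^\dagger a_i$, we also have $|Q_i|_t\le4|a_i|_t$.

To treat the term $T_ia_i$ in Eq. (3), set $V=[U,T_i]F_i$. For $j\in\partial i$ we have $n_jT_i=a_j^\dagger F_i$, and $Q_iT_i=0$. Therefore

$$
Q_iV=[Q_i,U]T_i,\qquad n_jV=[n_j,U]T_i+[U,a_j^\dagger F_i]F_i .
$$

Because $1-Q_i\le\sum_{j\in\partial i}n_j$,

$$
\|V\|\le\|Q_iV\|+\Big(\sum_{j\in\partial i}\|n_jV\|^2\Big)^{1/2}\le6\sqrt z\,|a_i|_t+\sqrt z\max_{j\in\partial i}u_j .
$$

Using $|T_ia_i|_t\le\|V\|+\sqrt z\,|a_i|_t$ in Eq. (3), we obtain

$$
u_i(t)\le14\sqrt z\int_0^t\max_{j\in\{i\}\cup\partial i}u_j(t')\,dt'.
$$

Iterate this $R$ times and use the trivial bound $u_j\le4\sqrt z$. ∎

Fix $R=\lceil400\sqrt z\rceil$. For $t\le5$ the bound in Lemma 2 is at most $4\sqrt z\,2^{-R}$. In a constrained state, $\langle a_o\rangle$ and $\langle n_o\rangle$ determine the state of spin $o$. It therefore suffices to prove the theorem on any finite bipartite quotient of $\mathbb Z^D$ into which balls of radius $R+1$ inject. Comparison with arbitrarily large periodic boxes then gives the infinite lattice.

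### 2. Choice of cluster

We use Hoeffding's inequality [18]: a sum of $m$ independent centred random variables in $[-1,1]$ exceeds $u$ in absolute value with probability at most $2e^{-u^2/2m}$.

**Lemma 3.** There is such a quotient $\Gamma$, with $M=\exp\Theta(\sqrt z\ln z)$ sites per sublattice, and a number $\lambda$ with $\lambda^2=\Theta(\ln z/\sqrt z)$, for which the following holds. If $S$ is a subset of one sublattice and $|S|\le M/4$, then at most $16\lambda^2|S|$ sites have at least half of their neighbours in $S$.

*Proof.* Choose a prime $M$ between $4(z+1)^{2R+2}$ and twice that number. Draw $h_1,\dots,h_D$ independently and uniformly from $\mathbb Z_M$. Define $\Gamma$ by the map

$$
v\mapsto\Big(\sum_bv_b\bmod2,\ \sum_bv_bh_b\bmod M\Big).
$$

There are at most $(z+1)^{2R+2}$ nonzero vectors with $\|v\|_1\le2R+2$, and each lies in the kernel with probability at most $1/M$. So injectivity on balls fails with probability at most $1/4$.

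The operator $K$ that averages over neighbours, viewed as an operator on $\mathbb Z_M$, has nontrivial eigenvalues $D^{-1}\sum_b\cos(2\pi kh_b/M)$ with $k\neq0$. Put $\lambda^2=2\ln(8M)/D$. By Hoeffding's inequality and a union bound, all of them lie in $[-\lambda,\lambda]$ with probability at least $3/4$.

Fix a choice with both properties. Then $\|K1_S-|S|/M\|_2^2\le\lambda^2|S|$. Each site counted in the lemma contributes at least $1/16$ to the left side. ∎

From now on we work on $\Gamma$. Distinct sites still have at most two common neighbours, and translations act transitively on each sublattice. Differential inequalities for norms hold almost everywhere.

## Appendix C: The crossing

For $i\in A$ and $j\in B$ define

$$
\Phi_i=\frac1z\sum_{k\in\partial i}F_k,\qquad W_i=\Phi_i-e^{-x^2},\qquad W_j=\Phi_j-e^{-y^2}.
$$

We measure the deviation from mean-field behaviour by

$$
\ell_A=\sqrt z\,\|L_i\psi\|,\qquad w_A=\|W_i\psi\|,\qquad \mathcal E=\frac{\ell_A}{1+|\alpha|}+\frac{\ell_B}{1+|\beta|},
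$$

with $\ell_B$ and $w_B$ defined in the same way on $B$. Equation (4) gives $\|a_i\psi\|\le\epsilon(|\alpha|+\ell_A)$.

**Lemma 4.** If $\mathcal E(-\tau_1)\le\epsilon$, then $\ell_A,\ell_B,w_A,w_B$ are all $\tilde O(\epsilon)$ for $|\tau|\le\tau_1$.

The proof has two steps.

### 1. The fraction of free neighbours

Fix $i\in A$ and $j\in\partial i$, and let $m=\sum_{k\in\partial j}n_k$. On the constrained space $F_j=1_{m=0}-n_j$.

Define $g(m)=\int_0^1u^me^{-x^2u}du$. Then $0\le g(m)\le g_0:=g(0)\le1$ and $\alpha^2g_0=\kappa_A$. Integration by parts gives the Stein–Chen identity

$$
1_{m=0}-e^{-x^2}=x^2g(m)-m\,g(m-1), \tag{C1}
$$

where the last term is zero for $m=0$.

Let $W_i^{(k)}$ be $W_i$ with $n_k$ set to 1. Then

$$
\langle W_i\,m\,g(m-1)\rangle=\sum_{k\in\partial j}\langle a_k\psi|W_i^{(k)}g(m)|a_k\psi\rangle .
$$

We have $\|W_i^{(k)}-W_i\|\le|\partial i\cap\partial k|/z$. This is 1 for $k=i$ and at most $2/z$ otherwise. Replacing every $W_i^{(k)}$ by $W_i$ therefore changes the sum by at most $3\epsilon^2(|\alpha|+\ell_A)^2$. This is the step that fails on the complete bipartite graph.

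Next substitute $a_k\psi=\epsilon\alpha F_k\psi+L_k\psi$. The sum becomes $\alpha^2\langle W_i\,g(m)\Phi_j\rangle$, with an error of at most $g_0(2|\alpha|\ell_Aw_A+\ell_A^2)$.

Now multiply Eq. (C1) by $W_i$, take the expectation, and average over $j\in\partial i$. Since $x^2-\alpha^2\Phi_j=-\alpha^2W_j$, we find

$$
w_A^2\le\kappa_Aw_Aw_B+g_0\big(2|\alpha|\ell_Aw_A+\ell_A^2\big)+3\epsilon^2(|\alpha|+\ell_A)^2+\epsilon^2(|\beta|+\ell_B)^2 .
$$

The last term bounds $|\langle W_in_j\rangle|$. Lemma 1 gives $g_0(1+|\alpha|)^2\le2+2\kappa_A\le C$. Solving the quadratic inequality yields

$$
w_A\le\kappa_Aw_B+C(\mathcal E+\epsilon\tau_1).
$$

The same bound holds with $A$ and $B$ exchanged. Since $\kappa_A\kappa_B\le49/81$, the two bounds combine to

$$
w_A+w_B\le C(\mathcal E+\epsilon\tau_1). \tag{C2}
$$

### 2. Growth of defects

We have $\frac d{dt}(L_i\psi)=\mathcal GL_i\psi+([L_i,\mathcal G]+\partial_tL_i)\psi$. Equations (3) and (6) give

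$$
[L_i,\mathcal G]+\partial_tL_i=-a_i^\dagger a_i+\epsilon\alpha(a_i+a_i^\dagger)-T_iL_i+\epsilon\alpha F_i\sum_{j\in\partial i}L_j+\alpha\beta F_iW_i .
$$

As $\mathcal G$ is anti-Hermitian and $\|T_i\|\le\sqrt z$, it follows that

$$
\ell_A'\le2\ell_A+|\alpha|\ell_B+|\alpha\beta|w_A+2\epsilon|\alpha|,
$$

and likewise for $B$.

Lemma 1 bounds $|\alpha\beta|$, $|\alpha'|$ and $|\beta'|$. In particular $|\alpha|(1+|\beta|)\le C(1+|\alpha|)$. Together with Eq. (C2), this gives

$$
\mathcal E'\le C(\mathcal E+\epsilon\tau_1).
$$

Grönwall's inequality yields $\mathcal E\le e^{C\tau_1}\epsilon=\tilde O(\epsilon)$. With Eq. (C2), this proves Lemma 4. ∎

## Appendix D: Stability of free rotation

Call the rotating sublattice *active* and the other one *passive*. Let $\dot\varphi=1$, and consider a time interval starting at $t_0$ on which $z\sin^2\varphi\ge40\ln z$.

For a set $S$ of active sites and a passive site $j$, let $\nu_j(S)=|\partial j\setminus S|$. Let $\mathcal H_S(\varphi)$ be the space of constrained vectors in which

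- every active spin outside $S$ is a tensor factor $|\varphi\rangle$, and
- every passive site with $\nu_j(S)\ge1$ is empty.

Thus $S$ is the set of spins that may have been disturbed. We define a weight $\mu(t)$ and a size threshold $s(t)$ by

$$
\mu=\min\big(\lambda^2,\tfrac14\sin^2\varphi\big),\qquad \mu\dot s=\big(17\lambda^2+\max(-\dot\mu,0)\big)s. \tag{D1}
$$

Note that $\mu z\ge10\ln z$. Integrating $1/\sin^2\varphi$ gives

$$
\int\frac{\lambda^2}{\mu}\,dt\le\pi+8\lambda^2\sqrt{\frac z{40\ln z}}=O(\sqrt{\ln z}).
$$

Also, $\mu$ can decrease by a total factor of at most $O(\sqrt z)$. Consequently

$$
\frac{s(t)}{s(t_0)}=\begin{cases}\tilde O(1)&\text{if }\mu\text{ is nondecreasing},\\ \tilde O(\sqrt z)&\text{in general}.\end{cases} \tag{D2}
$$

**Lemma 5.** Suppose $Mz^{-4}\le s\le M/4$ on $[t_0,t]$. Let $\chi=\sum_S\chi_S(t_0)$, with $\chi_S(t_0)\in\mathcal H_S(\varphi(t_0))$ and $|S|\le s(t_0)$. Then there are vectors $\chi_S(t)\in\mathcal H_S(\varphi(t))$, with $|S|\le s(t)$, such that

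$$
\Big\|e^{(t-t_0)\mathcal G}\chi-\sum_S\chi_S(t)\Big\|+\Lambda(t)\le\Lambda(t_0),\qquad \Lambda:=\sum_Se^{\mu(|S|-s)}\|\chi_S\|.
$$

*Proof.* Let $\mathcal G_S$ contain all active terms of $\mathcal G$, and the passive terms with $\nu_j(S)=0$. Under $\mathcal G_S$, the other passive sites stay empty and the active spins outside $S$ rotate freely. So $e^{h\mathcal G_S}$ maps $\mathcal H_S(\varphi)$ isometrically to $\mathcal H_S(\varphi+h)$.

On $\mathcal H_S(\varphi)$, the remainder $\mathcal G-\mathcal G_S$ acts as $\sum_{\nu_j\ge1}a_j^\dagger$. Each of these terms maps into $\mathcal H_{S\cup\partial j}(\varphi)$. It projects $\nu_j$ spins from $|\varphi\rangle$ onto $|0\rangle$, so its norm on $\mathcal H_S(\varphi)$ is at most $|\cos\varphi|^{\nu_j}\le e^{-2\mu\nu_j}$.

Define $\chi_S(t)$ by the triangular system

$$
\dot\chi_S=\mathcal G_S\chi_S+1_{|S|\le s(t)}\sum_{\substack{S',\,j:\ \nu_j(S')\ge1\\ S'\cup\partial j=S}}a_j^\dagger\chi_{S'} .
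$$

By Duhamel's formula, $\chi_S(t)\in\mathcal H_S(\varphi(t))$. Since $s$ increases, $\chi_S(t)=0$ whenever $|S|>s(t)$.

The sum $\sum_S\chi_S$ solves the Schrödinger equation up to a residual $\mathcal R$, made of the terms removed by the indicator. Each removed term has a target set of weight $e^{\mu(|S|-s)}\ge1$. Counting the kept and removed terms together, we get

$$
\dot\Lambda+\|\mathcal R\|\le\sum_Se^{\mu(|S|-s)}\|\chi_S\|\Big[\dot\mu(|S|-s)-\mu\dot s+\sum_{j:\,\nu_j(S)\ge1}e^{-\mu\nu_j(S)}\Big].
$$

By Lemma 3, at most $16\lambda^2s$ passive sites have $\nu_j\le z/2$. The remaining sites contribute at most $Me^{-\mu z/2}\le Mz^{-5}\le\lambda^2s$ to the last sum. By Eq. (D1) the bracket is therefore nonpositive. Integrating proves the lemma, because the distance to the exact solution is at most $\int\|\mathcal R\|\,dt$. ∎

We will apply the lemma to the defect density

$$
\mathcal D=\frac1M\Big(\sum_{i\ \rm active}q_i(\varphi)+\sum_{j\ \rm passive}n_j\Big).
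$$

Counting edges shows that at most $|S|$ passive sites have all their neighbours in $S$. Hence $\sum_S\chi_S(t)$ lies in the spectral subspace $\mathcal D\le2s/M$. Since $\|\mathcal D\|\le2$, Lemma 5 implies

$$
\|\mathcal De^{(t-t_0)\mathcal G}\chi\|\le\frac{2s(t)}M\|\chi\|+2\Lambda(t_0). \tag{D3}
$$

## Appendix E: Proof of the theorem

### 1. Before the crossing

Take $A$ active and $\varphi=\varphi_A$ on $[0,t_-]$. The initial state lies in $\mathcal H_\emptyset(-\pi/2)$. Choose $s(0)=Mz^{-4}$. Then $\Lambda(0)=\exp(-\lambda^2Mz^{-4})$, which is smaller than any power of $1/z$. Equation (D2) gives $s(t)\le Mz^{-3}$, so Eq. (D3) proves (a).

### 2. During the crossing

For any site $k$,

$$
\|(a_k-\tan\varphi\,F_k)\psi\|=\frac{\|Q_kq_k(\varphi)\psi\|}{|\cos\varphi|}. \tag{E1}
$$

At $t_-$, Lemma 1 gives $\alpha-\sqrt z\tan\varphi_A=\tilde O(1/z)$. Part (a) and Eq. (E1) then give $\ell_A=\tilde O(1/z)$.

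For $j\in B$, projecting all neighbours of $j$ onto $|\varphi_A\rangle$ gives

$$
\|F_j\psi\|\le|\cos\varphi_A|^z+\big(z\langle q_i(\varphi_A)\rangle\big)^{1/2}=O(1/z).
$$

Hence $\ell_B\le\sqrt z\,\|n_j\psi\|+|\beta|\,\|F_j\psi\|=\tilde O(1/z)$ at $t_-$, and Lemma 4 applies.

Throughout the crossing, translation invariance gives $\langle F_i\rangle=\langle\Phi_j\rangle=e^{-y^2}+O(w_B)$. Therefore

$$
z\langle n_i\rangle=\|(\alpha F_i+\sqrt z\,L_i)\psi\|^2=\alpha^2e^{-y^2}+\tilde O(\epsilon)=x^2+\tilde O(\epsilon).
$$

The calculation for $B$ is the same. This proves (b).

### 3. Defects left by the crossing

From now on $B$ is active, $\varphi=\varphi_B$ and $q_j=q_j(\varphi_B)$. At $t_+$ we have $\beta-\sqrt z\tan\varphi=\tilde O(1/z)$. Lemma 4 and Eq. (E1) give $\langle Q_jq_j\rangle=\tilde O(z^{-2})$.

To bound $\langle n_i\rangle$ for $i\in A$, let $\Pi_1$ project onto $\sum_{j\in\partial i}Q_j\ge z/2$, and let $\Pi_2=\prod_{j\in\partial i}(1-Q_jq_j)$. These projectors commute. On their common range, for each configuration of $A$, at least $z/2$ neighbours of $i$ are in the state $|\varphi\rangle$. Thus

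$$
\|F_i\Pi_1\Pi_2\|\le|\cos\varphi|^{z/2}\le z^{-10}.
$$

Outside the range of $\Pi_1$ we have $\Phi_i<1/2$, whereas $e^{-x^2}=1-o(1)$. Chebyshev's inequality gives

$$
\langle1-\Pi_1\Pi_2\rangle\le5w_A^2+z\langle Q_jq_j\rangle=\tilde O(1/z).
$$

So $\|F_i\psi\|=\tilde O(\epsilon)$, and $\langle n_i\rangle\le\epsilon^2(\ell_A+|\alpha|\,\|F_i\psi\|)^2=\tilde O(z^{-2})$. At time $t_+$ we conclude that

$$
\langle\mathcal N\rangle=\tilde O(Mz^{-2}),\qquad \mathcal N:=\sum_{i\in A}n_i+\sum_{j\in B}Q_jq_j. \tag{E2}
$$

### 4. After the crossing

On the constrained space, $\mathcal N$ has an orthonormal eigenbasis of product states, labelled by sets $X\subset A$ and $Y\subset B\setminus\partial X$. The excited sites of $A$ are those in $X$, and their neighbours $\partial X$ are empty. The spins in $Y$ are orthogonal to $|\varphi\rangle$, and all other $B$ spins equal $|\varphi\rangle$. This vector has eigenvalue $|X|+|Y|$. It lies in $\mathcal H_S(\varphi)$ with $S=\partial X\cup Y$, and $|S|\le z(|X|+|Y|)$.

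Let $k_r=2^rMz^{-2}$. Decompose $\psi(t_+)=\sum_r\psi_r$, where $\psi_0$ has $\mathcal N\le k_0$ and $\psi_r$ has $k_{r-1}<\mathcal N\le k_r$. Since $\mathcal N\le M$, there are $O(\ln z)$ terms. Equation (E2) gives

$$
\sum_r2^r\|\psi_r\|^2=\tilde O(1). \tag{E3}
$$

At most $(2eM/k_r)^{k_r}\le(2ez^2)^{k_r}$ basis vectors occur in $\psi_r$. By Cauchy–Schwarz, the absolute values of their coefficients sum to at most $z^{2k_r}\|\psi_r\|$. For the vector $\psi_r$ choose $s(t_+)=2zk_r$. Then

$$
\Lambda(t_+)\le e^{-\mu zk_r}z^{2k_r}\|\psi_r\|\le z^{-8k_r}\|\psi_r\|.
$$

For large $z$, $\mu$ is nondecreasing on $[t_+,3\pi/2-\delta]$. Equation (D2) therefore gives

$$
\sigma_r:=s(t)/M=\tilde O(2^r/z).
$$

Let $\psi_r(t)$ be the exact evolution of $\psi_r$. We prove two bounds on it. Both are trivial if $\sigma_r>1/4$, so we may assume that Lemma 5 applies.

First, Eq. (D3) gives

$$
\|\mathcal D\psi_r(t)\|\le C\sigma_r\|\psi_r\|=\tilde O(z^{-1})\,2^r\|\psi_r\|. \tag{E4}
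$$

Second, let $O$ be a Hermitian single-spin operator with $\|O\|\le1$ and $\langle\varphi|O|\varphi\rangle=0$. Put $\bar O=M^{-1}\sum_{j\in B}O_j$, and let $\Pi$ project onto $|\bar O|>\sigma_r+2\lambda\sqrt{\sigma_r}$.

In $\chi_S(t)$, the sites of $S$ contribute at most $\sigma_r$ to $|\bar O|$. The other sites give independent centred outcomes. Hoeffding's inequality and $\mu\le\lambda^2$ yield

$$
\|\Pi\chi_S\|\le\sqrt2\,e^{-\lambda^2s}\|\chi_S\|\le\sqrt2\,e^{\mu(|S|-s)}\|\chi_S\|.
$$

Lemma 5 now gives $\|\Pi\psi_r(t)\|\le2\Lambda(t_+)$. Hence

$$
\|\bar O\psi_r(t)\|\le C(\sigma_r+\lambda\sqrt{\sigma_r})\|\psi_r\|=\tilde O(z^{-3/4})\,2^r\|\psi_r\|. \tag{E5}
$$

It remains to sum over $r$. Suppose a Hermitian operator $J$ satisfies $\|J\psi_r(t)\|\le\eta\,2^r\|\psi_r\|$ for all $r$. In each matrix element, let $J$ act on the vector with the smaller index. This gives

$$
|\langle J\rangle|\le\eta\sum_{r,r'}2^{\min(r,r')}\|\psi_r\|\|\psi_{r'}\|\le\eta\Big(\sum_r2^{r/2}\|\psi_r\|\Big)^2=\tilde O(\eta),
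$$

where the last step uses Cauchy–Schwarz and Eq. (E3).

Applying this to Eqs. (E4) and (E5) yields $\langle\mathcal D\rangle=\tilde O(z^{-1})$ and $\langle\bar O\rangle=\tilde O(z^{-3/4})$, uniformly in $O$. By translation invariance these are the two statements of (c). Appendix B transfers (a), (b) and (c) from $\Gamma$ to $\mathbb Z^D$. ∎
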